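\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\w}{\omega}
\newcommand{\p}{\partial}
\newcommand{\Hsg}{H^{s,\gamma}}
\newcommand{\Hs}{H^{s,\gamma}_{\sigma,\delta}}
\newcommand{\wall}{\mathrm{wall}}

\begin{document}

\title[The Prandtl Equations by Upwind Differencing]{Local Existence and Uniqueness for the Prandtl Equations by Upwind Differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Masmoudi and Wong on monotone solutions of the two-dimensional Prandtl equations in weighted Sobolev spaces. The solution is obtained from a single approximate system, in which $\p_x$ is replaced by a backward difference quotient. This system is a semilinear heat equation in the normal variable, and it inherits both the nonlinear cancellation and the maximum principle. The additional hypothesis of the original theorem in $H^4$ is not needed. The corner compatibility conditions, which the original statement leaves implicit, are shown to be necessary and sufficient.
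\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A fluid of small viscosity is expected to behave like an ideal fluid except near a wall, where its velocity drops to zero across a thin layer. Prandtl \cite{P} derived the equations of this layer, and any justification of his picture begins with their solvability. For two-dimensional data of finite smoothness, three questions arise:
\begin{itemize}
\item[(a)] Which structure of the data prevents a loss of derivatives?
\item[(b)] How can a solution be constructed without destroying that structure?
\item[(c)] Which conditions must the data satisfy at the corner $t=y=0$?
\end{itemize}

The classical answer to (a) is monotonicity in the normal variable, which Oleinik exploited through the Crocco transform \cite{OS}. Without it the linearized problem can be ill-posed \cite{GVD}. Alexandre, Wang, Xu and Yang \cite{AWXY} and Masmoudi and Wong \cite{MW} independently found the cancellation that expresses monotonicity in the physical variables. Zhu and Wang \cite{ZW} have recently allowed certain degenerate critical points.

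Question (b) accounts for much of the length of the known proofs. A Nash--Moser iteration is used in \cite{AWXY}. In \cite{MW} a horizontal viscosity is added, and the viscous system is solved through two further approximate systems. The same viscosity is used by Xu and Zhang \cite{XZ} near shear flows, and by Gao, Huang and Yao \cite{GHY}, who relax the hypotheses of \cite{MW} and rely on it for the boundary terms and for uniqueness. In other function spaces, Chen, Wang and Zhang \cite{CWZ} argue by paralinearization, and Jia, Lei and Yuan \cite{JLY} develop a local and global theory in Crocco variables for a constant outer flow.

As for (c), the corner conditions for a constant outer flow are written out in \cite{XZ}, where the data are also corrected to fit the regularized equation. They are not listed in the theorem of \cite{MW}, but its conclusion implies them; see remark \ref{r:compare}.

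The purpose of this paper is to prove the theorem of \cite{MW} by a simpler answer to (b). The horizontal velocity of a monotone flow is nonnegative, so the backward difference quotient in $x$ is an upwind approximation of $\p_x$. We make this replacement and add no viscosity term. Apart from textbook facts on Sobolev spaces and semigroups, everything is proved here.

Several ingredients are borrowed. From \cite{MW} we take the good unknown and its inversion by Hardy's inequality, the use of the maximum principle for derivatives of order at most two, and the parity argument at the wall. Correcting the data follows the idea of \cite{XZ}. Difference schemes and the method of lines have long been applied to boundary layers after a change of variables \cite{OS}. The vector field $y\p_y$ is a standard tool near a boundary \cite{MR}, and the link between compatibility and regularity in time is classical \cite{T}. Our contribution is the observation that upwind differencing in the physical variables respects the cancellation, and the short proof that results.

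The theorem is stated in section \ref{s:main}. Sections \ref{s:outline} and \ref{s:scheme} describe the method and the approximate system. Section \ref{s:uniform} contains the uniform estimates, from which the theorem is deduced in section \ref{s:proof}. The approximate system is solved in section \ref{s:local}. Two appendices collect the elementary tools.

\section{Main Result}\label{s:main}

Let $\T=\R/\mathbb Z$ and $\Omega=\T\times[0,\infty)$. We study
\begin{equation}\label{e:P}
\left\{\begin{aligned}
&u_t+uu_x+vu_y-u_{yy}=-p_x,\qquad u_x+v_y=0\qquad\text{in }[0,T]\times\Omega,\\
&u|_{t=0}=u_0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=U,
\end{aligned}\right.
\end{equation}
where $U(t,x)$ is given and $-p_x=U_t+UU_x$. We always assume that $u_0|_{y=0}=0$ and $\lim_{y\to\infty}u_0=U(0,\cdot)$. The vorticity is $\w=u_y$.

Put $\rho=1+y$ and $\p^\alpha=\p_x^{\alpha_1}\p_y^{\alpha_2}$, and define
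\[
\|f\|_\lambda=\|\rho^\lambda f\|_{L^2(\Omega)},\qquad
\|f\|_\wall=\|f|_{y=0}\|_{L^2(\T)},\qquad
\|f\|_{\Hsg}^2=\sum_{|\alpha|\le s}\|\p^\alpha f\|_{\gamma+\alpha_2}^2 .
\]
As in \cite{MW}, $\Hs$ is the set of $\w\in\Hsg$ such that
\begin{equation}\label{e:class}
\rho^\sigma\w\ge\delta\qquad\text{and}\qquad
I:=\sum_{|\alpha|\le2}|\rho^{\sigma+\alpha_2}\p^\alpha\w|^2\le\delta^{-2}\qquad\text{in }\Omega .
\end{equation}

To describe the corner conditions, let $\Gamma_i=\p_y^i\w|_{y=0}$. At the wall \eqref{e:P} reads $\Gamma_1=p_x$. Applying $\p_y^i$ to the vorticity equation $\w_t+u\w_x+v\w_y=\w_{yy}$ and setting $y=0$ gives
\begin{equation}\label{e:jet}
\p_t\Gamma_i=\Gamma_{i+2}-Q_i,\qquad
Q_i=\sum_{j+l=i-1}\left[\binom{i}{j+1}-\binom{i}{l+2}\right]\Gamma_j\,\p_x\Gamma_l .
\end{equation}
Let $B_0=0$ and $B_{k+1}=Q_{2k+1}+\p_tB_k$, where $\p_tB_k$ is expanded by the product rule and \eqref{e:jet}. This expansion raises the order by at most two. By induction, $B_k$ is a universal polynomial in the $\p_x^j\Gamma_i$ with $i+j\le2k-1$, and $\p_t^k\Gamma_1=\Gamma_{2k+1}-B_k$. Smooth solutions therefore satisfy
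\begin{equation}\label{e:corner}
\Gamma_{2k+1}=\p_t^kp_x+B_k .
\end{equation}
We call the data \emph{compatible} if \eqref{e:corner} holds at $t=0$ for $0\le k<s/2$. For $s=4$ this means $\Gamma_1=p_x$ and $\Gamma_3=p_{xt}+\Gamma_0\p_x\Gamma_0$.

\begin{thm}[Local Existence and Uniqueness in $\Hs$]\label{t:main}
Let $s\ge4$ be even, $\gamma\ge1$, $\sigma>\gamma+\frac12$ and $0<\delta<\frac12$. Suppose that
\begin{equation}\label{e:U}
\sup_{t\ge0}\sum_{l=0}^{s/2+4}\|\p_t^lU\|_{W^{s-2l+9,\infty}(\T)}<\infty,
\end{equation}
that $u_0-U(0,\cdot)\in H^{s,\gamma-1}$, and that $\w_0=\p_yu_0\in H^{s,\gamma}_{\sigma,2\delta}$.

If the data are compatible, there are $T=T(s,\gamma,\sigma,\delta,\|\w_0\|_{\Hsg},U)>0$ and a unique classical solution of \eqref{e:P} with
\begin{equation}\label{e:sol}
\begin{aligned}
u-U&\in L^\infty([0,T];H^{s,\gamma-1})\cap C_w([0,T];H^s),\\
\w&\in L^\infty([0,T];\Hs)\cap C_w([0,T];H^s),
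\end{aligned}
\end{equation}
where $C_w$ denotes weak continuity. Conversely, if such a solution exists for some $T>0$, then the data are compatible.
\end{thm}

\begin{rem}[Comparison with the Original Statement]\label{r:compare}
Theorem 2.2 of \cite{MW} (we refer to the arXiv version) does not mention \eqref{e:corner}, but it has to be read with these conditions. Indeed, $\w_0=\rho^{-\sigma}$ and $U\equiv(\sigma-1)^{-1}$ satisfy all its listed hypotheses for small $\delta$, while $\Gamma_1=-\sigma\ne0=p_x$. By its converse part, theorem \ref{t:main} gives the conclusion of \cite{MW} for all data for which that conclusion can hold. When $s=4$, \cite{MW} also requires a Sobolev norm of $\w_0$ to be at most a fixed multiple of $\delta^{-1}$. We do not use this hypothesis. It was removed earlier in \cite{GHY}, for a class in which the upper bound on $I$ is not prescribed.
\end{rem}

Below, $C_0$ denotes constants that depend only on $s,\gamma,\sigma,\delta,\|\w_0\|_{\Hsg}$ and $U$. Constants $C$ may also depend on the bounds $M$ or $K$ assumed in the statement at hand. Only constants written $C_h$ may depend on the mesh size $h$.

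\section{Difficulties and Outline of the Approach}\label{s:outline}

The proof has to deal with three features of \eqref{e:P}:
\begin{itemize}
\item[(i)] $v=-\int_0^yu_x$ has one $x$-derivative fewer than $u$;
\item[(ii)] $v$ may grow linearly in $y$;
\item[(iii)] integration by parts leaves derivatives of $\w$ of order $s+1$ on the wall.
\end{itemize}

For (i), let $f=\p_x^s(u-U)$. The equations for $f$ and $f_y$ contain the uncontrolled terms $\w\,\p_x^sv$ and $\w_y\,\p_x^sv$. These cancel in the equation for the good unknown of \cite{MW},
\[
g=f_y-af=\w\,\p_y(f/\w),\qquad a=\w_y/\w .
\]
The cancellation does not depend on which operator in $x$ is used to define $v$. We may therefore replace $\p_x$ by a bounded operator, provided that it nearly commutes with $a$ and preserves the maximum principle. The backward difference quotient does both.

This is where the proof becomes shorter. A viscosity $\epsilon^2\p_x^2$ produces the higher order term $\epsilon^2a_xf_x$ in the equation for $g$, and it puts additional $x$-derivatives into \eqref{e:jet}, which must then be counted. The difference quotient produces only a term of order zero in $f$, and \eqref{e:jet} keeps its form. One linear lemma then gives both the top order estimate and uniqueness. One pointwise inequality, \eqref{e:square} below, gives both the $L^2$ and the $L^\infty$ bounds.

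For (ii), the weights absorb the growth of $v$ in all uniform estimates. To solve the approximate system by a single contraction, we also make $v$ constant in $y$ above a large height that depends on $h$.

For (iii), identity \eqref{e:corner} expresses each odd normal derivative at the wall through derivatives whose order is lower by two. Nothing else about $B_k$ is needed.

\section{Approximate Scheme}\label{s:scheme}

For $0<h\le1$ let
\[
\tau f(x)=f(x-h),\qquad Df=\frac{f-\tau f}{h}.
\]
Since $Df$ is an average of translates of $f_x$, every $L^r(\T)$ norm of $Df$ is at most that of $f_x$. It is also at most $2/h$ times that of $f$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put
\begin{equation}\label{e:R}
\chi_R(y)=\chi(y/R),\qquad\text{where } R\ge1 \text{ is defined by } R^{\gamma+\frac12-\sigma}=h .
\end{equation}
Fix also $0\le\theta\in C_c^\infty(0,1)$ with $\int\theta=1$, and set
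\[
U^h(t,x)=\iint\theta(t')\theta(x')\,U(t+ht',x+hx')\,dt'dx',\qquad P=-U^h_t-U^hDU^h .
\]
These functions are smooth. By \eqref{e:U}, for $0\le k\le s/2$ and uniformly in $t$,
\begin{equation}\label{e:Uh}
\|U^h\|_{W^{s+1,\infty}}+\|\p_t^kP\|_{H^{s-2k}}\le C_0,\qquad
\p_t^kP\to\p_t^kp_x\ \text{ in }H^{s-2k}(\T)\ \text{ as }h\to0 .
\end{equation}

The \emph{upwind Prandtl equations} are
\begin{equation}\label{e:Ph}
\left\{\begin{aligned}
&Lu=-P,\qquad L:=\p_t+uD+v\p_y-\p_y^2,\qquad v=-\int_0^y\chi_R\,Du\,dy',\\
&u|_{y=0}=0,\qquad\lim_{y\to\infty}u=U^h .
\end{aligned}\right.
\end{equation}
We record three consequences. First, $\w=u_y$ and $w=u-U^h$ satisfy
\begin{equation}\label{e:vort}
L\w=-\kappa\w,\qquad \w_y|_{y=0}=P,\qquad Lw=-w\,DU^h,
\end{equation}
where $\kappa=(1-\chi_R)Du$ vanishes for $y\le R$.

Second, \eqref{e:jet} holds with $D$ in place of $\p_x$. Since $D(\phi\psi)=\psi D\phi+\tau\phi\,D\psi$, the induction of section \ref{s:main} gives $\p_t^k\Gamma_1=\Gamma_{2k+1}-B_k^h$, and so
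\begin{equation}\label{e:cornerh}
\Gamma_{2k+1}=\p_t^kP+B_k^h .
\end{equation}
Here $B_k^h$ is a polynomial, independent of $h$, in finitely many $\tau^nD^j\Gamma_i$ with $i+j\le2k-1$. It becomes $B_k$ when $\tau$ and $D$ are replaced by the identity and $\p_x$.

Third, $L$ obeys the product rule
\begin{equation}\label{e:Leibniz}
L(\phi\psi)=\phi L\psi+\psi L\phi-2\phi_y\psi_y-u\,D\phi\,(\psi-\tau\psi).
\end{equation}
For $\phi=\psi$ the last term is $-hu(D\phi)^2$. It is nonpositive when $u\ge0$, which is the reason for taking the backward difference.

\section{Uniform Estimates on the Upwind Prandtl Equations}\label{s:uniform}

In this section the data are compatible and satisfy the hypotheses of theorem \ref{t:main}. We start from the following existence statement, whose proof is postponed to section \ref{s:local}.

\begin{prop}[Local Existence for Fixed $h$]\label{p:local}
For all small $h$ there are $T_h\in(0,\infty]$ and a solution of \eqref{e:Ph} with $\w\in C([0,T_h);\Hsg)$ such that:
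\begin{itemize}
\item[(i)] $\w_0^h:=\w(0)$ belongs to $H^{s,\gamma}_{\sigma,3\delta/2}$, and $\w_0^h\to\w_0$ in $\Hsg$ as $h\to0$;
\item[(ii)] $\p_t^l\p_y^k\w$ is a continuous $H^s(\T)$-valued function of $(t,y)$ for $2l+k\le s+2$;
\item[(iii)] if $T_h<\infty$, then $\|\w\|_{\Hsg}$ is unbounded on $[0,T_h)$.
\end{itemize}
\end{prop}

We take $h$ so small that $\|\w_0^h\|_{\Hsg}\le2\|\w_0\|_{\Hsg}$. Property (ii) justifies all differentiations in this section, including \eqref{e:cornerh} for $k\le s/2$.

\begin{prop}[Uniform Estimates]\label{p:uniform}
For every $M$ there is $T(M)>0$, depending only on $M$ and the same quantities as $C_0$, with the following property. Suppose that $t_1<T_h$, $t_1\le T(M)$, and $\|\w\|_{\Hsg}\le M$ on $[0,t_1]$. Then, for $t\in[0,t_1]$,
\begin{itemize}
\item[(i)] (Weighted $H^s$ Estimate) $\ \|\w(t)\|_{\Hsg}^2\le C_0+Ct$;
\item[(ii)] (Weighted $L^\infty$ Estimates) $\ \w(t)\in\Hs$.
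\end{itemize}
\end{prop}

Both parts use the same bounds on the coefficients. Let $|b|_*=\sup_y\|b(\cdot,y)\|_{L^2(\T)}$. Inequality \eqref{e:coef}, the definitions of $v$ and $\kappa$, and $|\rho^k\p_y^k\chi_R|\le C$ give
\begin{equation}\label{e:uvk}
\begin{aligned}
|\rho^{\beta_2}\p^\beta u|_*&\le C&&\text{for }|\beta|\le s,\\
|\rho^{\beta_2-1}\p^\beta v|_*&\le C&&\text{for }|\beta|\le s,\ \beta\ne(s,0),\\
|\rho^{\beta_2}\p^\beta\kappa|_*&\le C&&\text{for }|\beta|<s,\text{ with $C/h$ in place of $C$ for }|\beta|=s .
\end{aligned}
\end{equation}
Since $H^1(\T)\subset L^\infty(\T)$ and $s\ge4$, these three weighted quantities are bounded pointwise when $|\beta|\le2$. Differentiating \eqref{e:vort}, we get
\begin{equation}\label{e:comm}
L\p^\alpha\w=-\sum_{0<\beta\le\alpha}\binom\alpha\beta
\big(\p^\beta u\,D\p^{\alpha-\beta}\w+\p^\beta v\,\p_y\p^{\alpha-\beta}\w\big)-\p^\alpha(\kappa\w).
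\end{equation}
In particular, with $I$ as in \eqref{e:class},
\begin{equation}\label{e:Lpoint}
|\rho^{\sigma+\alpha_2}L\p^\alpha\w|^2\le C\max_{x\in\T}I(t,x,y)\qquad\text{for }|\alpha|\le2 .
\end{equation}
In subsection \ref{ss:energy} we deduce (i) from (ii). In subsection \ref{ss:point} we prove (ii) without using (i).

\subsection{Weighted Energy Estimates}\label{ss:energy}

Assume (ii). Then $u\ge0$, so $L$ is admissible in the sense of appendix \ref{s:L}. Let $A=\{\alpha:|\alpha|\le s,\ \alpha\ne(s,0)\}$. We claim that
\begin{equation}\label{e:source}
\|L\p^\alpha\w\|_{\gamma+\alpha_2}\le C\quad\text{for }\alpha\in A,\qquad
\|L\p_x^s\w+\w_y\,\p_x^sv\|_\gamma\le C .
\end{equation}
Consider a product in the sum in \eqref{e:comm}, other than $\w_y\p_x^sv$. Give the coefficient the weight that it has in \eqref{e:uvk}. The remaining weight is the one that the derivative of $\w$ carries in $\Hsg$. If $|\beta|=1$, the weighted coefficient is bounded and the other factor has order at most $s$. If $|\beta|\ge2$, the other factor has order at most $s-1$, so \eqref{e:prod} applies.

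The products $\p^\beta\kappa\,\p^{\alpha-\beta}\w$ with $\beta=0$ and with $0<|\beta|<s$ are bounded in the same two ways. If $|\beta|=s$, then $\beta=\alpha$, and \eqref{e:class} and \eqref{e:R} give
\[
\|\w\,\p^\alpha\kappa\|_{\gamma+\alpha_2}\le\frac Ch\Big(\int_R^\infty\rho^{2\gamma-2\sigma}dy\Big)^{1/2}\le C .
\]
This proves \eqref{e:source}.

\subsubsection{Estimates on $\p^\alpha\w$ for $\alpha\in A$}

Let
\[
\mathcal E=\sum_{\alpha\in A}\|\p^\alpha\w\|^2_{\gamma+\alpha_2},\qquad
\mathcal D=\sum_{\alpha\in A}\|\p_y\p^\alpha\w\|^2_{\gamma+\alpha_2}.
\]
Lemma \ref{l:energy} and \eqref{e:source} yield
\begin{equation}\label{e:E1}
\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)+Ct+2\sum_{(j,i)\in A}\int_0^t|J_{j,i}|,\qquad
J_{j,i}=\int_\T\p_x^j\Gamma_i\,\p_x^j\Gamma_{i+1}\,dx .
\end{equation}
The derivatives of $\w$ of order at most $s-1$ are bounded in $H^1(\Omega)$. Their traces are thus bounded in $H^{1/2}(\T)\subset L^r(\T)$ for every $r<\infty$. After at most $s-2k$ differentiations in $x$, every factor in $B_k^h$ still has order at most $s-1$. So H\"older's inequality, \eqref{e:cornerh} and \eqref{e:Uh} give
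\begin{equation}\label{e:odd}
\|\Gamma_{2k+1}\|_{H^{s-2k}(\T)}\le C\qquad\text{for }0\le k\le s/2 .
\end{equation}
If $i$ is odd and $j\ge1$, rewrite $J_{j,i}$ as $-\int_\T\p_x^{j+1}\Gamma_i\,\p_x^{j-1}\Gamma_{i+1}\,dx$. If $i$ is odd and $j=0$, note that $i+1\le s$ because $s$ is even. In every $J_{j,i}$, the factor with odd index is now bounded in $L^2(\T)$ by \eqref{e:odd}, and the other factor is the trace of $\p^\beta\w$ for some $\beta\in A$. By \eqref{e:trace}, $|J_{j,i}|\le C\mathcal D^{1/4}$. Young's inequality then turns \eqref{e:E1} into
\begin{equation}\label{e:E2}
\mathcal E(t)\le C_0+Ct .
\end{equation}

\subsubsection{Estimate on $\p_x^s\w$}

We state the cancellation as a linear lemma, so that it also applies to the difference of two solutions. The terms ``admissible'' and ``regular'' are defined in appendix \ref{s:L}.

\begin{lem}[Cancellation]\label{l:cancel}
Let $L$ be admissible with constant $K$, where $h=0$ is allowed. Let $\w$ satisfy \eqref{e:class} and $|L\w|+\rho|L\w_y|\le K\rho^{-\sigma}$. Let $\|f\|_{\gamma-1}+\|f_y\|_\gamma$ be bounded in time. For any function $q$, put
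\[
a=\w_y/\w,\qquad g=f_y-af,\qquad F_0=Lf+q\w,\qquad F_1=Lf_y+q\w_y .
\]
If $\w,\w_y,f,f_y$ and $g$ are regular, then
\begin{gather}
\|f\|_{\gamma-1}+\|f_y\|_\gamma\le C_0\big(\|g\|_\gamma+\|f\|_\wall\big),\label{e:invert}\\
\|g(t)\|_\gamma^2\le\|g(0)\|_\gamma^2+C\int_0^t\Big(\|g\|_\gamma^2+\|F_0\|_{\gamma-1}^2+\|F_1\|_\gamma^2+\|f\|_\wall^2+\|f_{yy}\|_\wall^2\Big).\label{e:g}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{e:class}, $\w$ is comparable to $\rho^{-\sigma}$ and $\rho|a|+\rho|a_x|+\rho^2|a_y|\le C_0$. Since $\p_y(f/\w)=g/\w$, inequality \eqref{e:Hardy2} for $f/\w$ with $\lambda=\gamma-\sigma$ bounds $\|f\|_{\gamma-1}$. Together with $f_y=g+af$, this gives \eqref{e:invert}.

Applying \eqref{e:Leibniz} to $a\w=\w_y$ and to $af$, we find
\begin{align*}
\w\,La&=L\w_y-aL\w+2a_y\w_y+u\,Da\,(\w-\tau\w),\\
Lg&=F_1-aF_0-f\,La+2a_yf_y+u\,Da\,(f-\tau f).
\end{align*}
In the second line the terms in $q$ have cancelled, because $\w_y=a\w$. The first line gives $\rho|La|\le C$, and then the second gives
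\[
\|Lg\|_\gamma\le C\big(\|F_1\|_\gamma+\|F_0\|_{\gamma-1}+\|f\|_{\gamma-1}+\|f_y\|_\gamma\big).
\]
Moreover $g_y=f_{yy}-ag-(a^2+a_y)f$, so \eqref{e:trace} implies
\[
2\|g\|_\wall\|g_y\|_\wall\le\|g_y\|_\gamma^2+C\big(\|g\|_\gamma^2+\|f\|_\wall^2+\|f_{yy}\|_\wall^2\big).
\]
Inserting these two bounds and \eqref{e:invert} into lemma \ref{l:energy} proves \eqref{e:g}.
\end{proof}

We apply the lemma with $f=\p_x^sw$ and $q=\p_x^sv$. The hypothesis on $L\w$ and $L\w_y$ follows from \eqref{e:Lpoint}, and $\|F_1\|_\gamma\le C$ is part of \eqref{e:source}. By \eqref{e:vort},
\[
F_0=-\sum_{j=1}^s\binom sj\p_x^ju\,D\p_x^{s-j}w-\sum_{j=1}^{s-1}\binom sj\p_x^jv\,\p_x^{s-j}\w-\p_x^s(w\,DU^h).
\]
Hardy's inequality \eqref{e:Hardy1} gives $\|\p_x^jw\|_{\gamma-1}\le C_0\|\w\|_{\Hsg}$ for $j\le s$. Hence $\|g(0)\|_\gamma\le C_0$. It also follows that $\|F_0\|_{\gamma-1}\le C$, by \eqref{e:Uh} and the argument used for \eqref{e:source}. At the wall, $f=-\p_x^sU^h$ and $f_{yy}=\p_x^sP$ are bounded in $L^2(\T)$ by $C_0$.

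The integrand in \eqref{e:g} is therefore at most $C$, and \eqref{e:invert} gives $\|\p_x^s\w(t)\|_\gamma^2\le C_0+Ct$. Adding \eqref{e:E2}, we obtain part (i) of proposition \ref{p:uniform}.

\subsection{Weighted $L^\infty$ Estimates}\label{ss:point}

\begin{proof}[Proof of part (ii) of proposition \ref{p:uniform}]
We decrease $T(M)$ in each step as needed.

\emph{Step 1: the sign of $u$.} The function $\w$ is bounded in $H^4(\Omega)\subset C^{2,1/2}(\Omega)$. By the pointwise form of \eqref{e:uvk}, equations \eqref{e:Ph} and \eqref{e:vort} give $|u_t|+|\w_t|\le C$. Hence $|u_t|\le C\min(y,1)$. Initially $u\ge2^{-\sigma}\delta\min(y,1)$. So $u\ge0$ on $[0,t_1]$, and $L$ is admissible.

\emph{Step 2: the upper bound.} Interpolating $|\w(t)-\w_0^h|\le Ct$ with the $C^{2,1/2}$ bound gives $\|\w(t)-\w_0^h\|_{C^2}\le Ct^{1/5}$. Thus $I^{1/2}\le\frac2{3\delta}+Ct_1^{1/5}$ where $t=0$ or $y=0$. The function $I$ grows at most polynomially in $y$, and $LI\le C\max_xI$ by \eqref{e:square} and \eqref{e:Lpoint}. Lemma \ref{l:max} gives
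\[
I\le\Big(\frac2{3\delta}+Ct_1^{1/5}\Big)^2e^{Ct_1}\le\delta^{-2}.
\]

\emph{Step 3: the lower bound.} Let $\phi=(\frac32\delta-bt)\rho^{-\sigma}-\w$, where $b$ is a constant and $bt_1\le\delta/2$. Step 2 gives $|L\w|=|\kappa\w|\le C\rho^{-\sigma}$, so $L\phi\le(C-b)\rho^{-\sigma}$. Also $\phi\le0$ at $t=0$, and $\phi\le(C-b)t$ at $y=0$. Choose $b=C$ and $T(M)\le\delta/(2b)$. Lemma \ref{l:max} gives $\phi\le0$, and hence $\rho^\sigma\w\ge\delta$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{Existence}

Let $C_0$ be the constant of proposition \ref{p:uniform}(i), enlarged so that $\|\w_0^h\|_{\Hsg}^2\le C_0$. Take $M^2=3C_0$, and then $T\le T(M)$ with $CT\le C_0$. As long as $t\le T$ and $\|\w\|_{\Hsg}^2$ has not exceeded $3C_0$, the proposition bounds it by $2C_0$. By continuity and proposition \ref{p:local}(iii), $T_h>T$. Writing $u^h,v^h,\w^h$ for the approximate solutions, we have on $[0,T]$
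\begin{equation}\label{e:bounds}
\|\w^h\|_{\Hsg}\le M,\qquad\w^h\in\Hs,\qquad|\w^h_t|\le C,\qquad|u^h-U^h|\le C\rho^{1-\sigma}.
\end{equation}

By the Arzel\`a--Ascoli theorem, a subsequence of $\w^h$ converges to some $\w$ in $C([0,T];C^2_{\rm loc}(\Omega))$ as $h\to0$. Then $u^h\to u=\int_0^y\w$ in the same space. Since $R\to\infty$, we also have $Du^h\to u_x$ and $v^h\to v=-\int_0^yu_x$ locally uniformly. By \eqref{e:Ph}, $u_t^h$ converges locally uniformly as well. The bounds \eqref{e:bounds} pass to the limit for every $t$, and the last one gives $u\to U$ as $y\to\infty$. So $(u,v)$ is a classical solution of \eqref{e:P}.

By \eqref{e:Hardy1}, $u-U$ is bounded in $H^{s,\gamma-1}$. Both $u-U$ and $\w$ are bounded in $H^s$ and continuous in time as distributions, so they are weakly continuous in $H^s$. This proves \eqref{e:sol}.

\subsection{Uniqueness}

Let $(u_1,v_1)$ and $(u_2,v_2)$ be solutions satisfying \eqref{e:sol} with the same data. Put
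\[
L_i=\p_t+u_i\p_x+v_i\p_y-\p_y^2,\qquad f=u_1-u_2,\qquad q=v_1-v_2 .
\]
Integrating \eqref{e:class} in $y$ shows that $L_1$ and $L_2$ are admissible, with $h=0$. Since $L_1-L_2=f\p_x+q\p_y$,
\[
L_1f+q\w_2=-f\,\p_xu_2,\qquad L_1f_y+q\,\p_y\w_2=-f\,\p_x\w_2 .
\]
We apply lemma \ref{l:cancel} with $L=L_1$ and $\w=\w_2$. The required bounds on $L_1\w_2$ and $L_1\p_y\w_2$ follow from \eqref{e:class}, from $|f|+|q|/\rho\le C$, and from
\[
L_2\w_2=0,\qquad L_2\p_y\w_2=\p_xu_2\,\p_y\w_2-\w_2\,\p_x\w_2 .
\]
The regularity hypothesis holds because $\w_i\in L^\infty H^4$, $\p_t\w_i\in L^\infty H^2_{\rm loc}$, and $f,f_t,f_x,f_y,f_{yy}$ are locally bounded.

Now $\|F_0\|_{\gamma-1}+\|F_1\|_\gamma\le C\|f\|_{\gamma-1}$, and $f=f_{yy}=0$ at the wall. So \eqref{e:invert} and \eqref{e:g} give $\|g(t)\|_\gamma^2\le C\int_0^t\|g\|_\gamma^2$. By Gronwall's lemma $g=0$. Then $f=0$ by \eqref{e:invert}, and so $q=0$.

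\subsection{Necessity of the Corner Conditions}

Let a solution satisfy \eqref{e:sol}. By Rellich's theorem, $\w$ is continuous in time with values in $H^r_{\rm loc}(\Omega)$ for every $r<s$. Hence $\Gamma_i\in C([0,T];H^{s-1-i}(\T))$ for $i\le s-1$, and $\Gamma_1=p_x$ on $[0,T]$. The vorticity equation, integrated in time, holds in $H^{s-2}_{\rm loc}(\Omega)$. Taking traces, we see that for $i\le s-3$ the function $\Gamma_i$ lies in $C^1([0,T];H^{s-3-i}(\T))$ and satisfies \eqref{e:jet}. The derivation of \eqref{e:corner} for $k<s/2$ uses only these identities. So \eqref{e:corner} holds on $[0,T]$, and in particular at $t=0$. \qed

\section{Existence for the Upwind Prandtl Equations}\label{s:local}

It remains to prove proposition \ref{p:local}. We first choose smooth data that satisfy \eqref{e:cornerh}, and then solve the equation by contraction.

\subsection{Choice of the Initial Data}

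Start from
\[
\phi(x,y)=\iint\theta(x')\theta(y')\,\w_0(x+hx',y+hy')\,dx'dy' .
\]
All derivatives of $\phi$ belong to $\Hsg$, and $\phi\to\w_0$ in $\Hsg$ as $h\to0$. Since $1\le\rho(y+hy')/\rho(y)\le1+h$, the function $\phi$ satisfies \eqref{e:class} with $2\delta(1+h)^{-\sigma}$ in place of $\delta$.

For $k=0,1,\dots,s/2$ in turn, let $c_k=\p_t^kP(0)+B_k^h-\Gamma_{2k+1}$, computed from the current $\phi$. Add to $\phi$ the smooth function
\[
r_k=\frac{y^{2k+1}}{(2k+1)!}\,\chi(y\Lambda_k)\,c_k,
\]
where $\Lambda_k$ is the Fourier multiplier on $\T$ with symbol $n_k+|\xi|$, and $n_k\ge1$. This changes $\Gamma_{2k+1}$ by $c_k$ and changes no other $\Gamma_i$. It therefore enforces \eqref{e:cornerh} for this $k$ and preserves it for smaller $k$. By Plancherel's theorem and scaling in $y$,
\[
\|r_k\|_{H^s(\Omega)}\le C\|\Lambda_k^{s-2k-3/2}c_k\|_{L^2(\T)} .
\]

We check by induction on $k$ that $r_k\to0$ in $H^s$. For $k<s/2$, take $n_k=1$. The current $\phi$ tends to $\w_0$ in $H^s$, so $\Gamma_{2k+1}$ converges in $H^{s-2k-3/2}(\T)$ by the trace theorem. Likewise, each factor in $B_k^h$ converges to the corresponding factor in $B_k$ in the algebra $H^{s-2k}(\T)$. By \eqref{e:Uh} and the compatibility of the data, $c_k\to0$ in $H^{s-2k-3/2}(\T)$. For $k=s/2$ the exponent $s-2k-3/2$ is negative, and we take $n_k$ so large that $\|r_k\|_{H^s}\le h$.

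Finally, put
\[
\w_0^h=\phi+\theta(y)\Big(U^h(0,x)-\int_0^\infty\phi\,dy\Big).
\]
The last correction vanishes near the wall. It tends to zero in $H^s$ because $\int_0^\infty\w_0\,dy=U(0,\cdot)$. All the corrections are supported in $y\le2$, and $H^s\subset C^2$. So $\w_0^h$ has property (i) of proposition \ref{p:local} for small $h$. In addition, it satisfies \eqref{e:cornerh} for $k\le s/2$, all its derivatives lie in $\Hsg$, and $\int_0^\infty\w_0^h\,dy=U^h(0,\cdot)$.

\subsection{Solvability of the Vorticity Equation}

Fix $h$. We solve
\begin{equation}\label{e:semi}
\w_t-\w_{yy}=-N(\w,\w),\qquad\w_y|_{y=0}=P,\qquad\w(0)=\w_0^h,
\end{equation}
where $N(\w,\psi)=uD\psi+v\psi_y+\kappa\psi$, with $u=\int_0^y\w$ and with $v,\kappa$ as in section \ref{s:scheme}. Define spaces $X\supset V$ by
\[
\|f\|_X^2=\sum_{|\alpha|\le s}\|y^{\alpha_2}\p^\alpha f\|_\gamma^2,\qquad\|f\|_V=\|f\|_X+\|f_y\|_X .
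\]
Replacing $y^k\p_y^k$ by $(y\p_y)^k$ gives an equivalent norm. We have $\|f\|_X\le\|f\|_{\Hsg}$, and these two norms are equivalent on $y\ge1$.

Since $D$ is bounded and $\chi_R$ has compact support, \eqref{e:coef} gives $|y^{\beta_2}\p^\beta b|_*\le C_h\|\w\|_X$ for $b=u,v,\kappa$ and $|\beta|\le s$. In particular these coefficients are bounded. By Leibniz's rule, with \eqref{e:prod} for the terms in which a coefficient is differentiated,
\begin{equation}\label{e:N}
\|N(\w,\psi)\|_X\le C_h\|\w\|_X\|\psi\|_V .
\end{equation}
In the same way, $N$ preserves the class of functions all of whose derivatives lie in $X$.

Let $S(t)$ be the Neumann heat semigroup in $y$, that is, even extension followed by convolution with the Gaussian. For a Schwartz function $k$ put $k_{[t]}(y)=t^{-1/2}k(y/\sqrt t)$. Convolution with $k_{[t]}$ is bounded on $L^2((1+|y|)^{2\gamma}dy)$, uniformly for bounded $t$, and tends strongly to $\int k$ times the identity as $t\to0$. Moreover,
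\[
y\p_y(k_{[t]}*f)=k_{[t]}*(y\p_yf)+((yk)')_{[t]}*f,\qquad\p_y(k_{[t]}*f)=t^{-1/2}(k')_{[t]}*f .
\]
Hence $S$ is strongly continuous on $X$ and on $V$, and $\|S(t)\|_{X\to V}\le Ct^{-1/2}$ for bounded $t$. Its generator in $X$ is $\p_y^2$, with domain $W=\{f\in V:f_{yy}\in X,\ f_y|_{y=0}=0\}$.

\begin{proof}[Proof of proposition \ref{p:local}]
For $z=\w-y\chi(y)P$, problem \eqref{e:semi} takes the form
\[
z_t=z_{yy}+G(t,z),\qquad z_y|_{y=0}=0 .
\]
By \eqref{e:N}, $G(t,\cdot):V\to X$ is a continuous quadratic polynomial, and its coefficients are smooth in $t$. Put $m=s/2+1$. Let $z_0,\dots,z_m$ be the values of $z,\dots,\p_t^mz$ at $t=0$, computed formally from the equation. All their derivatives lie in $X$. For $l<m$ we have
\[
\p_yz_l|_{y=0}=\Gamma_{2l+1}-B_l^h-\p_t^lP(0)=0
\]
by the choice of $\w_0^h$, and so $z_l\in W$.

\emph{Step 1: contraction.} Consider the functions $z\in C^m([0,t_0];V)$ with $\p_t^lz(0)=z_l$ for $l\le m$. Define $\Phi z$ by the case $l=0$ of the formula
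\begin{equation}\label{e:Duhamel}
\p_t^l\Phi z(t)=S(t)z_l+\int_0^tS(t')\,G_l(t-t')\,dt',\qquad G_l(t)=\frac{d^l}{dt^l}G(t,z(t)).
\end{equation}
The cases $1\le l\le m$ follow by differentiation, because $z_l\in W$ and $z_{l+1}=\p_y^2z_l+G_l(0)$ for $l<m$. The integral operator in \eqref{e:Duhamel} maps $C([0,t_0];X)$ to $C([0,t_0];V)$ with norm at most $Ct_0^{1/2}$. So $\Phi$ is a contraction of a large ball when $t_0$ is small in terms of $h$ and $\sum_l\|z_l\|_V$. Let $z$ be its fixed point.

\emph{Step 2: continuation.} For $l<m$, the function $\p_t^lz$ is given by Duhamel's formula with datum in $W$ and a $C^1$ forcing. It therefore stays in $W$ and solves the differentiated equation. So step 1 can be repeated from any later time, up to a maximal time $T_h$.

Suppose that $T_h<\infty$ and that $\|\w\|_X$ stays bounded. Then
\[
\|G_l\|_X\le C_h(1+\|\p_t^lz\|_V).
\]
For $l=0$ this follows from \eqref{e:N}. For $l\ge1$ it holds once the lower time derivatives are bounded in $V$, since $G$ is quadratic. Gronwall's lemma with kernel $t^{-1/2}$, applied to \eqref{e:Duhamel} for $l=0,\dots,m$ in turn, bounds every $\|\p_t^lz\|_V$ on $[0,T_h)$. The solution then extends beyond $T_h$, a contradiction. This proves (iii).

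\emph{Step 3: regularity in $y$.} We have $\w\in C^m([0,T_h);V)$ and $\w_{yy}=\w_t+\p_y(uDu+v\w)$. The space $H^s(\T)$ is an algebra on which $D$ is bounded. Induction on $k$ therefore gives
\[
\p_t^l\p_y^k\w\in C\big([0,T_h);L^2_{\rm loc}([0,\infty);H^s(\T))\big)\qquad\text{for }2l+k\le2m+1=s+3 .
\]
This implies (ii). Together with continuity in $X$, it also gives $\w\in C([0,T_h);\Hsg)$.

\emph{Step 4: the velocity.} Integrating \eqref{e:semi} from $0$ to $y$ gives $Lu=-P$. As $y\to\infty$, $v$ stays bounded, while $\w$ and $\w_y$ tend to zero by \eqref{e:coef}. So $\bar U=\int_0^\infty\w\,dy$ satisfies $\bar U_t+\bar UD\bar U=-P$. This is a locally Lipschitz ordinary differential equation in $H^s(\T)$, and $U^h$ solves it with the same initial value. Hence $\bar U=U^h$, and $u$ solves \eqref{e:Ph}.
\end{proof}

\appendix

\section{Calculus Inequalities}\label{s:calculus}

We use the classical Hardy and trace inequalities in the form
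\begin{align}
\|f\|_{\lambda-1}&\le C_\lambda\|f_y\|_\lambda&&\text{if }\lambda>\tfrac12\text{ and }f\to0\text{ as }y\to\infty,\label{e:Hardy1}\\
\|f\|_{\lambda-1}&\le C_\lambda\big(\|f_y\|_\lambda+\|f\|_\wall\big)&&\text{if }\lambda<\tfrac12,\label{e:Hardy2}\\
\|f\|_\wall^2&\le2\|f\|_0\|f_y\|_0 .\label{e:trace}
\end{align}
Recall that $|b|_*=\sup_y\|b(\cdot,y)\|_{L^2(\T)}$. The embedding $H^1(\T)\subset L^\infty(\T)$, applied for each $y$, gives
\begin{equation}\label{e:prod}
\|bf\|_\lambda\le C|b|_*\big(\|f\|_\lambda+\|f_x\|_\lambda\big).
\end{equation}
Finally, let $u=\int_0^y\w$. Let either $\mu=\rho$ and $\w\in\Hsg$, or $\mu=y$ and $\w\in X$. Then
\begin{equation}\label{e:coef}
|\mu^{\beta_2}\p^\beta u|_*\le\int_0^\infty\mu^{\beta_2}\|\p^\beta\w\|_{L^2(\T)}\,dy\le\|\mu^{\beta_2}\p^\beta\w\|_\gamma\qquad\text{for }|\beta|\le s .
\end{equation}
For the first inequality, write $\p^\beta u=\int_0^y\p^\beta\w$ if $\beta_2=0$. If $\beta_2\ge1$, write $\p^\beta u=-\int_y^\infty\p^\beta\w$ and use that $\mu$ is increasing. The second inequality follows from Cauchy--Schwarz, since $\gamma\ge1$.

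\section{Energy Inequality and Maximum Principle}\label{s:L}

Let $L=\p_t+uD+v\p_y-\p_y^2$ on $[0,T]\times\Omega$. We allow $h=0$, in which case $D=\p_x$ and $\tau$ is the identity. We call $L$ \emph{admissible} with constant $K$ if
\[
u\ge0,\qquad v|_{y=0}=0,\qquad|u|+|u_x|+|v_y|\le K .
\]
Then $|v|\le K\rho$, so $|L\rho^\lambda|\le C\rho^\lambda$ for each real $\lambda$. We call $\phi$ \emph{regular} if $\phi,\phi_t,D\phi,\phi_y$ and $\phi_{yy}$ are square integrable on bounded subsets of $[0,T]\times\Omega$.

Let $L$ be admissible, $\phi$ regular and $\lambda\ge0$. By \eqref{e:Leibniz},
\[
L(\phi^2)\le2\phi L\phi-2\phi_y^2,\qquad
L(\rho^{2\lambda}\phi^2)=\rho^{2\lambda}L(\phi^2)+\phi^2L\rho^{2\lambda}-8\lambda\rho^{2\lambda-1}\phi\phi_y .
\]
Young's inequality gives, with $C$ depending only on $K$ and $\lambda$,
\begin{equation}\label{e:square}
L(\rho^{2\lambda}\phi^2)+\rho^{2\lambda}\phi_y^2\le\rho^{2\lambda}\big((L\phi)^2+C\phi^2\big).
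\end{equation}

\begin{lem}[Energy Inequality]\label{l:energy}
Let $L$ be admissible, $\phi$ regular and $\lambda\ge0$. If $\|\phi\|_\lambda$ is bounded in time, then
\[
\|\phi(t)\|_\lambda^2+\int_0^t\|\phi_y\|_\lambda^2\le\|\phi(0)\|_\lambda^2+\int_0^t\Big(\|L\phi\|_\lambda^2+C\|\phi\|_\lambda^2-2\int_\T\phi\phi_y|_{y=0}\,dx\Big).
\]
\end{lem}

\begin{proof}
Put $\Psi=\rho^{2\lambda}\phi^2$ and $\eta=\chi(y/r)$ with $r\ge1$. If $D^*$ is the adjoint of $D$ on $L^2(\T)$, then
\[
\int_\Omega\eta\,L\Psi=\frac d{dt}\int_\Omega\eta\Psi+\int_\Omega\big(\eta D^*u-(v\eta)_y-\eta''\big)\Psi+\int_\T\Psi_y|_{y=0}\,dx .
\]
The expression in parentheses is bounded uniformly in $r$ and $h$. At the wall, $\Psi_y=2\lambda\phi^2+2\phi\phi_y\ge2\phi\phi_y$. Now insert \eqref{e:square}, integrate in time, and let $r\to\infty$.
\end{proof}

\begin{lem}[Maximum Principle]\label{l:max}
Let $L$ be admissible with $h>0$, and let $b,c\ge0$ be constants. Let $\phi,\phi_t,\phi_y,\phi_{yy}$ be continuous, and let $\phi$ grow at most polynomially in $y$. Suppose that
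\[
L\phi\le c\max_{x\in\T}\phi_+(t,x,y),
\]
and that $\phi\le b$ where $t=0$ or $y=0$. Then $\phi\le be^{ct}$.
\end{lem}

\begin{proof}
Let $\psi=be^{ct}+\epsilon e^{c't}\rho^n$ with $\epsilon>0$. Take $n>0$ larger than the order of growth of $\phi$, and then $c'$ so large that $L\psi>c\psi$. We have $\phi<\psi$ for $t=0$, for $y=0$, and for large $y$.

Suppose that $\phi-\psi$ vanishes somewhere, and consider such a point with the least $t$. It is a spatial maximum of $\phi-\psi$, so $D(\phi-\psi)\ge0$ there. Since $u\ge0$, it follows that $L(\phi-\psi)\ge0$ at this point. As $\psi$ does not depend on $x$, we get $L\phi>c\psi=c\max_x\phi_+$, a contradiction. Hence $\phi<\psi$ everywhere, and we let $\epsilon\to0$.
\end{proof}

\end{document}
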